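# Condorcet Winners in Equilibria of Sequential Voting

Claude

*Autonomous unpublished manuscript*

**Abstract**

When strategic voters cast Plurality ballots one after another, the Condorcet winner may lose in equilibrium. We ask whether some other voting rule avoids this, placing no restriction on the ballots or on how they are counted. We prove that no rule does. In fact, for every $m\ge 3$ there are arbitrarily large electorates in which, whatever the rule, a candidate who beats each of its $m-1$ rivals with a $(2m-3)/(3m-4)$ share of the vote can lose. This share is $3/5$ for three candidates and tends to $2/3$. On the other hand, we construct a rule under which any share above $1-1/(4\log^* m+2)$ guarantees victory in a large election, for every order of the voters. The corresponding bound for a knockout agenda has $\log m$ in place of $\log^* m$. Our construction also elects every Condorcet winner if the roll may be called $O(\log^* m)$ times.

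## 1 Introduction

In a legislative roll call or an open online poll, each voter acts once, after seeing what the earlier voters did. If the voters know one another's preferences, the election is a game of perfect information, and backward induction selects a unique winner. With two candidates this winner is the choice of the majority. With three, Desmedt and Elkind [3] showed that under Plurality it need not be the *Condorcet winner*, i.e., the candidate that beats every rival in a pairwise majority contest. They asked which properties of voting rules, and Condorcet consistency in particular, survive the passage from truthful to equilibrium voting.

Later work supplied further paradoxes, both for particular rules [2] and for profiles with majority cycles [14] (see Section 7). These leave open whether a better rule could protect the Condorcet winner. In this paper, we treat the rule as something to be designed: ballots may be arbitrary messages, and the winner may be any function of them. We ask how large a majority a candidate needs against each rival before some rule can guarantee its election. Let $\theta(m)$ be this quota for $m$ candidates in large electorates. Our main result is that for all $m\ge3$

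$$\frac{2m-3}{3m-4}\;\le\;\theta(m)\;\le\;1-\frac{1}{4\log^*(m-1)+2}.$$

The lower bound answers the question of [3] about Condorcet consistency for all rules at once. No rule has this property in equilibrium, already with three candidates and five voters. Moreover, once there are enough candidates, no quota below two thirds can be guaranteed.

The upper bound shows that the damage from having many candidates can be made very small. Under Plurality, the opposition that we can show a candidate to withstand is a fraction of order $1/m$ of the electorate. For a knockout agenda it is of order $1/\log m$. Our rule withstands a fraction of order $1/\log^* m$, where the iterated logarithm $\log^* m$ is at most 5 for $m\le 2^{65536}$. The rule alternates between shortlisting candidates and choosing a small committee of voters to draw up the next shortlist. It also shows that exact Condorcet consistency, which is impossible in one roll call, takes only $O(\log^* m)$ of them.

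The two bounds do not meet, and we do not know whether $\theta(m)$ stays bounded away from 1. Our rule is not anonymous and uses long ballots. Its purpose is to show what incentives permit.

Section 2 sets up the model, and Section 3 uses Plurality to explain the difficulty. We prove the lower bound in Section 4 and the upper bound in Section 5. Section 6 compares the resulting quotas and contrasts them with random electorates. Section 7 discusses earlier work, and Section 8 lists open problems.

## 2 Preliminaries

### 2.1 The Basic Setup

There is a set $C$ of $m$ *candidates*, and $n$ *voters* who act in the order $1,\dots,n$. Each voter $i$ has a strict ranking $\succ_i$ of $C$. The list of rankings, called the *profile*, is common knowledge. Since the profile is arbitrary, fixing the order loses no generality.

A *rule* consists of a finite nonempty set of *ballots* $B_i$ for each voter $i$ and a function $f:B_1\times\dots\times B_n\to C$. This covers Plurality with abstentions, approval voting, Borda, Copeland, and every other deterministic rule with finitely many ballots. When describing a rule, we may let the admissible ballots depend on the earlier ones. This is no more general, since $f$ can read an inadmissible ballot as a fixed admissible one.

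A candidate $w$ is *$h$-dominant* if, for every $c\ne w$, at most $h$ voters prefer $c$ to $w$. Different rivals may be supported by different voters. We say that $w$ is a *Condorcet winner of a set $W$ of voters* if every $c\ne w$ is preferred to $w$ by fewer than $|W|/2$ members of $W$.

Let $t_0=1$ and $t_{r+1}=2^{t_r}$. We write $\log^* x$ for the least $r$ with $t_r\ge x$.

### 2.2 Equilibrium Outcomes

A *history* is a sequence of ballots $\alpha=(b_1,\dots,b_i)$. Its *value* $v(\alpha)$ is defined by backward induction. If $i=n$, then $v(\alpha)=f(\alpha)$. Otherwise, $v(\alpha)$ is the favorite of voter $i+1$ among the candidates $v(\alpha b)$, $b\in B_{i+1}$. Thus $v(\alpha)$ depends only on the rankings of the voters who have not yet acted.

The rule *elects* the value of the empty history. Because rankings are strict, this is the winner in every subgame-perfect Nash equilibrium. The same holds if voting carries a cost too small to outweigh any change of the winner, as in [3].

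A rule is *$h$-consistent* if it elects $w$ whenever $w$ is $h$-dominant. It is *Condorcet-consistent* if this holds for $h=\lceil n/2\rceil-1$. Finally, $\theta(m)$ is the infimum of all $\theta$ such that, for every sufficiently large $n$, some rule elects $w$ whenever $w$ is preferred to each rival by at least $\theta n$ voters.

**Lemma 1.**

*(a) Suppose that voters $i+1,\dots,j$ have the same ranking, and let $\alpha$ be a history of length $i$. Then $v(\alpha)$ is their favorite among the candidates $v(\alpha\beta)$, where $\beta$ ranges over all ballot sequences of these voters.*

*(b) If there is an $h$-consistent rule for $n$ voters, then there is one for any larger number of voters.*

*Proof.* Part (a) follows from the definition of $v$ by induction on $j-i$. For (b), ignore the additional voters. An $h$-dominant candidate remains $h$-dominant without them. □

## 3 Plurality

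Under Plurality, each voter names one candidate or abstains, and a candidate with the most votes wins. We break ties by a fixed order.

**Proposition 1.** *Plurality is $h$-consistent if $n>2(m-1)h$.*

*Proof.* Suppose that $w$ is $h$-dominant but is not elected. We build a complete history, one voter at a time, whose value is never $w$. Let $c\ne w$ be the current value. If the next voter prefers $w$ to $c$, let her vote for $w$. The new value cannot be $w$, because $c$ was the best she could obtain. Otherwise, let her cast a ballot that keeps the value equal to $c$.

Each voter of the second kind prefers some rival to $w$, so there are at most $(m-1)h<n/2$ of them. Hence $w$ wins at the end of this history, a contradiction. □

For $m=2$ this recovers the fact that the majority prevails [3]. For $m=3$ the bound is tight up to an additive constant, as we show by scaling up a variant of a five-voter example from [2].

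**Example 1.** Let the voters be, in this order,

- $g$ voters with ranking $b\succ a\succ c$;
- $2g$ voters with ranking $a\succ b\succ c$;
- one voter with ranking $b\succ c\succ a$;
- $g$ voters with ranking $c\succ a\succ b$.

Here $n=4g+1$ and $a$ is $(g+1)$-dominant. Suppose that the first group votes for $c$. Whatever the second group does, the lone voter can secure $c$ by voting for it, since the last group can then bring $c$ to at least $2g+1$ votes. So the second group cannot obtain $a$. It can obtain $b$ by voting for it, because the lone voter then makes $b$ unbeatable.

By Lemma 1(a), the value after the first group's votes for $c$ is therefore $b$. This is that group's favorite, so $b$ is elected. Hence the quota of Plurality with three candidates is exactly $3/4$.

The proof of Proposition 1 shows the difficulty that any rule has to face. Each time a voter moves in favor of $w$, the value may switch to a new rival, and each new rival brings up to $h$ supporters of its own.

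## 4 A Barrier for All Rules

For very small electorates, a well-chosen rule overcomes this difficulty.

**Example 2.** Let $n=3$. Voter 1 names a candidate $c$, voter 2 names a candidate $d$, and voter 3 picks one of the two. The value after $c$ is the favorite of voter 2 among the candidates $d$ with $d\succeq_3 c$.

Let $w$ be the Condorcet winner. No candidate is preferred to $w$ by both voter 2 and voter 3, so naming $w$ has value $w$. Suppose that naming some $c$ had value $d\succ_1 w$. Then voters 2 and 3 both prefer $w$ to $d$. Thus $w\succ_3 d\succeq_3 c$, and voter 2 could have obtained $w$, a contradiction. This rule is therefore Condorcet-consistent for every $m$.

We now show that nothing similar exists for large electorates. The idea is to give the last voters cyclic preferences that are compatible with several different dominant candidates, and then to see what the earlier voters can make of them.

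**Theorem 1.** *Let $h\ge1$ and $3\le k\le m$. No rule is $h$-consistent if*

$$n\le 2h+(k-2)\left\lfloor \frac{h}{k-1}\right\rfloor .$$

*Proof.* Set $q=\lfloor h/(k-1)\rfloor$. By Lemma 1(b), we may assume that $n=2h+(k-2)q$. Suppose that we are given an $h$-consistent rule. Divide the voters into consecutive groups $V_1,V_2,V_3$ of sizes $h-q$, $h-q$ and $kq$. Choose distinct candidates $x_0,\dots,x_{k-1}$, with indices taken modulo $k$.

The group $V_3$ has the same rankings in all the profiles that we use. For each $j$, it contains $q$ voters who rank

$$x_j\succ x_{j+1}\succ\dots\succ x_{j-1}$$

above all other candidates. Within $V_3$, the following holds for every $i$:

1. exactly $q$ voters prefer $x_{i+1}$ to $x_i$;
2. any other candidate is preferred to $x_i$ by at most $(k-1)q\le h$ voters, since $q$ voters rank $x_i$ first.

Write $[x,y]$ for a ranking with $x$ first and $y$ second. We consider the following $k+1$ profiles.

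| Profile | All voters in $V_1$ | All voters in $V_2$ |
|---|---|---|
| $Q$ | $[x_0,x_1]$ | $[x_1,x_0]$ |
| $P_i$, for $i=0,\dots,k-1$ | $[x_{i+1},x_i]$ | $[x_i,x_{i+1}]$ |

In $P_i$, exactly $(h-q)+q=h$ voters prefer $x_{i+1}$ to $x_i$. Any other candidate is preferred to $x_i$ only by members of $V_3$. Thus $x_i$ is $h$-dominant in $P_i$. In the same way, $x_0$ is $h$-dominant in $Q$.

For a ballot sequence $\alpha$ of $V_1$, let

$$M(\alpha)=\{v(\alpha\beta): \beta \text{ is a ballot sequence of } V_2\}.$$

This set depends only on the rankings of $V_3$, so it is the same in all $k+1$ profiles. By Lemma 1(a), $v(\alpha)$ is the favorite of $V_2$ in $M(\alpha)$, and the elected candidate is the favorite of $V_1$ among the values $v(\alpha)$.

The rule elects $x_0$ in $Q$, so some $\alpha$ has value $x_0$ in $Q$. As $V_2$ ranks $x_1$ first in this profile, we have $x_0\in M(\alpha)$ and $x_1\notin M(\alpha)$. Going around the cycle, we find an index $i$ such that

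$$x_{i+1}\in M(\alpha)\quad\text{and}\quad x_i\notin M(\alpha).$$

Now consider the same $\alpha$ in the profile $P_i$. The first choice of $V_2$ is not in $M(\alpha)$ and its second choice is, so $v(\alpha)=x_{i+1}$. This is the first choice of $V_1$. Hence the rule elects $x_{i+1}$ in $P_i$, although $x_i$ is $h$-dominant, a contradiction. □

**Corollary 1.** *Let $m\ge3$.*

*(a) If $n\in\{5,7\}$ or $n\ge9$, no rule is Condorcet-consistent. For odd $n$, such a rule exists if and only if $n\le3$.*

*(b) We have $\theta(m)\ge(2m-3)/(3m-4)$.*

*(c) If $m>h\ge2$, every $h$-consistent rule needs at least $3h$ voters.*

*Proof.* For (a), take $k=3$ and $h=\lceil n/2\rceil-1$. The inequality $n\le 2h+\lfloor h/2\rfloor$ holds for odd $n\ge5$ and for even $n\ge10$. Example 2 covers $n=3$, and $n=1$ is trivial. For (b), take $k=m$, $h=(m-1)q$ and $n=(3m-4)q$ for arbitrarily large $q$. For (c), take $k=h+1$. □

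Theorem 1 also holds in the model of [3], where a rule returns a set of tied winners, one of whom is drawn at random, and the empty set is the worst outcome. Consistency then means that the outcome is $\{w\}$.

To see this, give each voter utility $(m+1)^{m-j}$ for her $j$-th candidate, as in [3]. Distinct sets then have distinct expected utilities. Every set containing her first choice is better than every set without it, and among the latter the same is true of her second choice. Define $M(\alpha)$ as the union of the sets $v(\alpha\beta)$. The argument above then shows that the outcome in some $P_i$ contains $x_{i+1}$.

## 5 A Rule with a Nearly Constant Quota

We divide the voters into *segments* of consecutive voters and build the rule from the last segment backwards. By a *game* we mean a rule for the voters from some position onwards. Throughout this section, the profile is fixed whenever we speak of what a game elects.

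### 5.1 Nominations and Vetoes

Our first building block shortens the list of candidates. Let $S\subseteq C$, and let $K$ be a nonempty set of voters in some segment, called the *committee*. In a *nomination stage*, each member of $K$ in turn names a candidate from $S$, and the other ballots of the segment are ignored. If $S'$ is the set of nominees, the later voters then play a game $\Gamma(S')$ whose possible winners lie in $S'$.

**Lemma 2.** *Let $w\in S$, and suppose that $\Gamma(S')$ elects $w$ for every possible set of nominees $S'$ that contains $w$. If for each $c\in S\setminus\{w\}$ some member of $K$ prefers $w$ to $c$, then the nomination stage elects $w$.*

*Proof.* Suppose that it elects $c\ne w$. Then $c\in S$, so some member of $K$ prefers $w$ to $c$. When her turn comes on the equilibrium path, the value is $c$. If she names $w$, then $w\in S'$ whatever the later members do, so the value becomes $w$. This contradicts her choice. □

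Here a single move settles the election, so the value has no opportunity to pass from one rival to another. However, the committee must be large enough to contain an opponent of each rival. A random committee of size about $\log_2|S|$ is likely to do so, but any fixed small committee fails on some profile. We will therefore let the preceding voters choose the committee.

For this we use voting by veto. Suppose that $T-1$ players, each with a strict order on a set $Z$ of $T$ *tickets*, take turns striking one ticket, and the last ticket wins. In the *reverse procedure*, the players act in the opposite order, and each strikes her least preferred remaining ticket. The next lemma is due to Moulin [8]; we include a proof.

**Lemma 3.** *The equilibrium winner of the striking game is the ticket that survives the reverse procedure.*

*Proof.* We use induction on $T$, the case $T=1$ being trivial. Run the reverse procedure on $Z$ for all players except the first. Two tickets $y$ and $z$ remain.

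Compare this with the run of the same players on $Z\setminus\{x\}$. After each step, the set remaining in the second run is the set remaining in the first run with one ticket missing. Indeed, if the first run strikes a ticket that is present in both sets, then the second run strikes it too. Otherwise the first run strikes the missing ticket, and the ticket struck by the second run becomes the new missing one.

Thus the second run ends with $y$ or $z$. It ends with $z$ if $x=y$, and with $y$ if $x=z$, because in these cases the missing ticket never changes. By induction, the first player can obtain exactly $y$ and $z$. She takes the better one, which is also the survivor of the full reverse procedure. □

Now let $W$ be a segment of $N$ voters, and let $\Gamma_1,\dots,\Gamma_L$ be games for the voters after $W$. In a *veto stage*, we issue $N$ tickets for each game. The first voter of $W$ strikes $L-1$ tickets, and each of the others in turn strikes $L$ tickets. One ticket remains, and its game is played.

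**Lemma 4.** *Let $0<p\le 1$. Suppose that at least $pL$ of the games elect $w$, and that each $c\ne w$ is preferred to $w$ by fewer than $pN$ voters in $W$. Then the veto stage elects $w$.*

*Proof.* Each voter compares tickets by the candidates that their games elect. Refine this comparison to a strict order in any way. This does not affect the elected candidate, since the best ticket in a set always leads to the best candidate. By Lemma 1(a), a voter who strikes several tickets may be treated as several consecutive players with the same order. Hence Lemma 3 applies.

Suppose that the survivor of the reverse procedure leads to $c\ne w$. Then all tickets that lead to $w$, of which there are at least $pLN$, are struck in the reverse procedure. A voter who strikes one of them does so while the survivor is still present, so she prefers $c$ to $w$. Since each voter strikes at most $L$ tickets, at least $pN$ voters prefer $c$ to $w$, a contradiction. □

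### 5.2 The Rule

We can now combine the two stages. Each pair of segments replaces the number of candidates by roughly its logarithm.

**Theorem 2.** *Suppose that the voters are divided into $2r+1$ nonempty segments and that $m\le t_r+1$. Then there is a rule that elects $w$ whenever $w$ is a Condorcet winner of every segment.*

*Proof.* For $j=0,\dots,r$ and every nonempty $S\subseteq C$ with $|S|\le t_j+1$, we construct a game $\Gamma_j(S)$ for the last $2j+1$ segments. Its possible winners will lie in $S$, and it will elect $w$ whenever $w\in S$ is a Condorcet winner of each of these segments. The required rule is $\Gamma_r(C)$.

For $j=0$ we have $|S|\le2$. Let $\Gamma_0(S)$ be Plurality on $S$ in the last segment. It has the required property by Proposition 1.

Suppose that the games $\Gamma_j$ have been constructed, and set $k=t_j+1$. Let $S$ satisfy

$$|S|\le t_{j+1}+1=2^{k-1}+1 .$$

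Let $W$ and $W'$, in this order, be the two segments that precede the last $2j+1$.

For each tuple $\tau\in (W')^k$, with repetitions allowed, let $\Gamma^\tau$ be the following game. The voters who appear in $\tau$ form the committee of a nomination stage on $S$. They produce a set $S'$ of at most $k=t_j+1$ nominees, and then $\Gamma_j(S')$ is played. We define $\Gamma_{j+1}(S)$ to be the veto stage in which $W$ chooses among the games $\Gamma^\tau$. Its possible winners lie in $S$.

Let $w\in S$ be a Condorcet winner of each of the last $2j+3$ segments. Call $\tau$ *good* if, for every $c\in S\setminus\{w\}$, some voter in $\tau$ prefers $w$ to $c$. For a fixed $c$, fewer than half of the voters in $W'$ prefer $c$ to $w$. Hence the fraction of tuples in which all entries prefer $c$ to $w$ is less than $2^{-k}$. There are at most $2^{k-1}$ rivals in $S$, so at least half of the tuples are good.

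By the inductive hypothesis and Lemma 2, the game $\Gamma^\tau$ elects $w$ for every good $\tau$. Since $w$ is a Condorcet winner of $W$, Lemma 4 with $p=1/2$ shows that $\Gamma_{j+1}(S)$ elects $w$. □

**Theorem 3.** *Let $h\ge1$. An $h$-consistent rule exists if either of the following holds:*

*(a) $n\ge(2h+1)\,(2\log^*(m-1)+1)$;*

*(b) $n\ge h+1+(2h+1)\,(2\log^* h+1)$, with $m$ arbitrary.*

*In particular, $\theta(m)\le 1-1/(4\log^*(m-1)+2)$.*

*Proof.* An $h$-dominant candidate is a Condorcet winner of every set of at least $2h+1$ voters. So (a) follows from Theorem 2 with $r=\log^*(m-1)$. The bound on $\theta(m)$ follows from (a) by letting $n$ grow.

For (b), begin with a nomination stage on $C$ whose committee consists of the first $h+1$ voters. It yields at most $h+1$ nominees, so we can continue with the games $\Gamma_r(S')$ for $r=\log^*h$, using segments of at least $2h+1$ voters. For each rival of an $h$-dominant candidate $w$, some member of the committee prefers $w$. Hence Lemma 2 applies. □

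By part (b), however many candidates there are, a single roll call can protect a candidate against an opposition of $\Omega(n/\log^* n)$ voters per rival.

### 5.3 Repeated Roll Calls

The construction also bounds the additional interaction needed for exact Condorcet consistency. Suppose that the same $n$ voters may be polled several times, each time in the order $1,\dots,n$.

**Corollary 2.** *For all $n$ and $m\ge2$, there is a procedure with*

$$\min\{\,2\log^*(m-1)+1,\;\; 2\log^* n+2\,\}$$

*roll calls whose equilibrium outcome is the Condorcet winner whenever one exists.*

*Proof.* Values do not change if we regard the successive appearances of a voter as different voters with the same ranking. Each roll call is then a segment, and the Condorcet winner of the electorate is a Condorcet winner of every segment. Theorem 2 gives the first bound. For the second, use the first roll call as a nomination stage in which every voter is on the committee. This leaves at most $n$ candidates, and we apply Lemma 2 and Theorem 2. □

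In contrast, a binary agenda in which every candidate can win has depth at least $\lceil\log_2 m\rceil$, and one roll call is insufficient by Corollary 1.

## 6 Worst-Case and Random Electorates: A Comparison

The table lists quotas above which victory is guaranteed in large elections. The second row is Lemma 4 with $p=1/m$, applied to $m$ games that each declare a fixed winner. In the third row, each level of a balanced binary tree is decided by a majority vote in its own segment of $2h+1$ voters.

| Rule | Sufficient quota |
|---|---|
| Plurality | $1-1/(2m-2)$, tight for $m=3$ |
| One veto stage | $1-1/m$ |
| Knockout agenda | $1-1/(2\lceil\log_2m\rceil)$ |
| Theorem 3 | $1-1/(4\log^*(m-1)+2)$ |

For three candidates we obtain $3/5\le\theta(3)\le2/3$. In particular, Plurality, with its quota of $3/4$, is not optimal.

The barrier of Section 4 concerns the worst-case arrangement of the voters. For random electorates, a simple variant of Plurality with abstentions avoids it. Let $n=mq$. In *one-name Plurality*, each candidate is printed on the ballots of $q$ voters, in any fixed arrangement. A voter either votes for the candidate on her ballot or abstains.

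**Proposition 2.** *Let $\delta>0$. Suppose that the rankings are drawn independently, and that each voter prefers $w$ to each given rival with probability at least $1/2+\delta$. Then one-name Plurality elects $w$ with probability at least $1-(m-1)e^{-4\delta^2q}$.*

*Proof.* Draw ballots $b_1,\dots,b_n$ independently of each other and of the rankings. A ballot bearing $w$ is a vote with probability $1/2+\delta$, and any other ballot is a vote with probability $1/2-\delta$. Let $p_i$ be the probability that $v(b_1,\dots,b_i)=w$.

Condition on $b_1,\dots,b_{i-1}$ and on the rankings of voters $i+1,\dots,n$. This fixes the values of the two options of voter $i$. If exactly one of these values is $w$, then she prefers it with probability at least $1/2+\delta$, while $b_i$ selects it with probability at most $1/2+\delta$. In the remaining cases her choice does not affect whether the value is $w$. Hence $p_{i-1}\ge p_i$, and so $p_0\ge p_n$.

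By Hoeffding's inequality, a given rival receives at least as many of the random votes as $w$ with probability at most $e^{-4\delta^2q}$. A union bound completes the proof. □

## 7 Related Work

Our model is that of Desmedt and Elkind [3], extended to arbitrary rules as in the Stackelberg voting games of Xia and Conitzer [14]. The latter show that, for a large class of rules, the equilibrium winner can be ranked in the bottom two positions by almost all voters. Their paradox rests on a cyclic majority relation and does not say whether a Condorcet winner can be protected. Dean, Babichenko and Tennenholtz [2] give small examples in which Plurality and approval voting reject a Condorcet winner, elect a Condorcet loser, or elect a Pareto-dominated candidate. Theorem 1 applies to every rule and to large majorities. Elkind [5] studies the complexity of sequential Plurality with restricted ballots, where the restrictions depend on the voters' rankings, unlike those in Section 6.

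If voters may act repeatedly, it is classical that binary agendas elect the Condorcet winner under sophisticated voting [6, 7]. Dutta and Sen [4] study the implementation of Condorcet social choice functions by backward induction. Bag, Sabourian and Winter [1] and Peress [12] show that standard single-stage rules can fail to elect the Condorcet winner with strategic voters, and they give multi-stage rules that succeed. Peress's rules include one based on nominations. Corollary 2 shows that the number of stages can be as small as $O(\log^* m)$.

Voting by veto was introduced by Mueller [10]. Lemma 3 is Moulin's [8] (see also [11]), and the counting in Lemma 4 is an instance of his proportional veto principle [9]. Repeatedly shrinking a committee to logarithmic size is an idea from perfect-information leader election, notably the $\log^* n+O(1)$-round protocol of Russell and Zuckerman [13]. Those protocols rely on honest players who toss coins. In ours every voter is strategic, and the veto stage takes the place of the coins.

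## 8 Conclusions and Future Work

We have shown that no voting rule is Condorcet-consistent in the equilibrium of a single roll call, except in very small elections, and that no quota below two thirds can be guaranteed for all numbers of candidates. At the same time, the tolerable opposition need shrink no faster than $1/\log^* m$.

The main open problem is whether some constant quota below 1 suffices for all $m$. Our rule spends two fresh segments on each level of its recursion, because a different rival may be the obstacle at each level. We do not know whether this is necessary. It would also be interesting to determine $\theta(3)$, to decide whether two roll calls suffice for exact Condorcet consistency, and to find the best quota for anonymous rules, starting with Plurality for large $m$.
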